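\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathrel{\mathcal{D}}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Lin}{\mathrm{Lin}}

\begin{document}

\title{A short proof of the classification of\\ maximal nilpotent subsemigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganyushkin and Mazorchuk classified the maximal nilpotent subsemigroups
of a finite semigroup by linear orders on a set of minimal idempotents,
assuming that this set satisfies three conditions. We derive their theorem
from a criterion for the vanishing of a product, without using the structure
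theory of finite semigroups. The same argument treats subsemigroups of
bounded nilpotency class. We also show that, with chains of annihilators in
place of linear orders, the classification holds for every finite semigroup
with zero.
\end{abstract}

\section{Introduction}\label{s1}

A subsemigroup $T$ of a semigroup with zero is {\em nilpotent} if $T^m=0$
for some $m\geq 1$, and {\em maximal nilpotent} if, in addition, no larger
subsemigroup is nilpotent. Maximal nilpotent subsemigroups were described
for finite $0$-simple semigroups in \cite{Gr}, for transformation semigroups
in \cite{BRR,GK}, and for several matrix semigroups in \cite{GM2,KM1}.
The problem was also studied for multisemigroups \cite{KM2} and
for rings \cite{Mi}. For transformation semigroups the answer is typically
given by linear orders. Ganyushkin and Mazorchuk explained this in
\cite[Theorem~5.8]{GM1}: if, modulo the radical, a finite semigroup has a
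suitable set $\M$ of minimal idempotents, then its maximal nilpotent
subsemigroups correspond to the ways of linearly ordering every
$\mathcal{D}$-class of $\M$. Their theorem covers all finite
inverse semigroups with zero, the semigroup of binary relations, and the
factor power of the symmetric group.

The only proof of this theorem known to us is the original one. It attaches
a relation $\rho_T$ on $\M$ to each nilpotent subsemigroup $T$ and shows
that $\rho_T$ is a partial order, using the location of products in the
egg-box diagram and the group structure of $\mathcal{H}$-classes. It then
builds a Galois correspondence and restricts it to maximal elements.
About a dozen auxiliary statements are involved, including the theorem that
a finite semigroup without non-zero idempotents is nilpotent. The aim of
this paper is to give a direct proof which needs none of these tools.

The main idea is that the hypotheses give a test for zero products:
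$xy\neq 0$ exactly when some $g\in\M$ satisfies $xg\neq 0$ and $gy\neq 0$.
Given a nilpotent $T$, one then sorts the idempotents $e\in\M$ by the number
of factors from $T$ needed to annihilate $e$, and the test shows in one line
that $T$ is strictly triangular in this order. The orthogonality of the
idempotents, which is the other ingredient, turns out to follow from the
hypotheses by a substitution.

From \cite{GM1} we keep the passage to the quotient by the radical, the
semigroups $\Mon(\rho)$, and the use of elements of $eSf$ to tell them
apart. The comparison of cardinalities in Lemma~\ref{zero} is the standard
argument for the stability of finite semigroups, and a version of it appears
in \cite[Lemma~2.2]{GM1}. Filtering by the powers of $T$ is a classical
device for matrices, see \cite[Section~3]{KM1}. Everything we use is proved
below, except the equality $\mathcal{D}=\mathcal{J}$, which serves only to
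read the statement in terms of ideals.

The paper is organized as follows. Section~\ref{s2} fixes notation,
Section~\ref{s3} removes the radical, and Section~\ref{s4} contains two
lemmas on minimal idempotents. The proof is completed in Section~\ref{s5}.
Section~\ref{s6}, on which the proof does not depend, treats
bounded nilpotency class and arbitrary finite semigroups with zero.

\section{Notation and preliminaries}\label{s2}

Throughout, $S$ is a finite semigroup with zero, and we write $0$ also for
the set $\{0\}$. As usual, $S^1$ is $S$ with an identity adjoined if
necessary, and $(a)=S^1aS^1$. For $T\subset S$ we put $T^0=\{1\}$. The
{\em class} of a nilpotent subsemigroup $T$ is the least $m\geq 1$ with
$T^m=0$.

In a finite semigroup Green's relations $\mathcal{D}$ and $\mathcal{J}$
are equal \cite[Proposition~2.1.4]{Ho}, so $a\D b$ means $(a)=(b)$.
The $\mathcal{D}$-class of $a\neq 0$ is {\em minimal} if $(b)=(a)$ for every
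non-zero $b\in(a)$.

Maximal elements will be recognized by the following obvious principle.
\begin{itemize}
\item[$(*)$] If a subset $Q$ of a poset consists of pairwise incomparable
elements, and every element of the poset lies below some element of $Q$,
then $Q$ is the set of all maximal elements.
\end{itemize}

\section{The radical}\label{s3}

The {\em radical} $R(S)$ consists of all $x$ for which $(x)$ is nilpotent.
In other words, it is the union of the nilpotent ideals of $S$. Let
$\pi:S\to S/R(S)$ be the projection onto the Rees quotient.

\begin{lemma}\label{radical}
The radical of $S/R(S)$ is zero, and $\pi^{-1}$ maps the maximal nilpotent
subsemigroups of $S/R(S)$ bijectively onto those of $S$.
\end{lemma}

\begin{proof}
If $I,J$ are ideals and $I^a=J^b=0$, then
$(I\cup J)^{a+b}\subset I^a\cup J^b=0$. As $S$ is finite, $R(S)^c=0$ for
some $c$. Hence $U^m=0$ in $S/R(S)$ implies $\pi^{-1}(U)^{mc}=0$. Applied
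to ideals, this gives the first claim. It also shows that $\pi^{-1}$
identifies the poset of nilpotent subsemigroups of $S/R(S)$ with the poset
of nilpotent subsemigroups of $S$ containing $R(S)$. Every nilpotent
$T\subset S$ lies in one of the latter, namely in $\pi^{-1}(\pi(T))$.
\end{proof}

\section{Minimal idempotents}\label{s4}

Assume that $R(S)=0$. An idempotent is {\em minimal} if its
$\mathcal{D}$-class is minimal. We fix a non-empty set $\M$ of minimal
idempotents subject to the three conditions of \cite{GM1}:
\begin{enumerate}[(I)]
\item $ef=fe$ for all $e,f\in\M$;
\item if $x\in S$ is non-zero, then $exf\neq 0$ for some $e,f\in\M$;
\item for all $x,y\in S$ and $e,f\in\M$, each product $exgyf$ with $g\in\M$
equals $0$ or $exyf$, and at least one of these products is non-zero
when $exyf\neq 0$.
\end{enumerate}

\begin{lemma}\label{zero}
Let $x\in S^1$ and $y\in S$. Then $xy\neq 0$ if and only if there is
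$g\in\M$ with $xg\neq 0$ and $gy\neq 0$.
\end{lemma}

\begin{proof}
For $x=1$ this follows from (II), so let $x\in S$. If $xy\neq 0$, then (II)
and (III) give $e,f,g\in\M$ with $exgyf\neq 0$, so $xg\neq 0$ and $gy\neq 0$.

Conversely, let $xg\neq 0$ and $gy\neq 0$. By minimality, $g=uxgv$ for some
$u,v\in S^1$. Thus $gS\subset u(xgS)$, and so $|gS|\leq|xgS|$. Left
multiplication by $x$ is therefore injective on $gS$, whence $xgy\neq 0$.
By (II), $exgyf\neq 0$ for some $e,f\in\M$. By (III), this element is
$exyf$, so $xy\neq 0$.
\end{proof}

\begin{lemma}\label{orth}
Let $e,f\in\M$.
\begin{enumerate}[(a)]
\item If $e\neq f$, then $ef=0$.
\item $eSf\neq 0$ if and only if $e\D f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (III), the product $e\cdot e\cdot f\cdot e\cdot e$ equals $0$ or $e$,
and by (I) it is $ef$. By symmetry, $ef=fe$ also equals $0$ or $f$.

(b) If $exf\neq 0$, then $(e)=(exf)=(f)$ by minimality. Conversely, if
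$e=ufv$ with $u,v\in S^1$, then $eufv=e\neq 0$, so $0\neq euf\in eSf$.
\end{proof}

\section{Maximal nilpotent subsemigroups}\label{s5}

We keep the assumptions of Section~\ref{s4}. Let $\M_1,\dots,\M_k$ be the
classes into which $\mathcal{D}$ divides $\M$. Call a strict partial order
$\rho$ on $\M$ {\em admissible} if it compares only elements of the same
class, and for such $\rho$ put
\[
\Mon(\rho)=\{x\in S:\ (e,f)\in\rho\text{ whenever }e,f\in\M
\text{ and }exf\neq 0\}.
\]
We identify a collection of linear orders on $\M_1,\dots,\M_k$ with its
union, which is an admissible order. The set of these collections is denoted
by $\Lin$.

\begin{proposition}\label{steps}
Let $\rho$ and $\sigma$ be admissible orders, and let $m\geq 1$.
\begin{enumerate}[(a)]
\item $\Mon(\rho)$ is a subsemigroup. If $\rho$ has no chain with $m+1$
elements, then $\Mon(\rho)^m=0$.
\item If $T$ is a subsemigroup and $T^m=0$, then there is a function
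$h:\M\to\{0,\dots,m-1\}$ such that $eTf\neq 0$ implies $h(e)<h(f)$.
\item $\Mon(\rho)\subset\Mon(\sigma)$ implies $\rho\subset\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Clearly $0\in\Mon(\rho)$. Let $x_1,\dots,x_r\in\Mon(\rho)$ and
$ex_1\cdots x_rf\neq 0$, where $e,f\in\M$. Applying Lemma~\ref{zero}
repeatedly, we find $e=g_0,g_1,\dots,g_r=f$ in $\M$ with
$g_{i-1}x_ig_i\neq 0$ for all $i$. These form an increasing chain for $\rho$.
The case $r=2$ shows that $\Mon(\rho)$ is closed under multiplication.
The case $r=m$, together with (II), gives the second claim.

(b) Let $h(e)$ be the largest $r\geq 0$ with $T^re\neq 0$. If $eTf\neq 0$,
then Lemma~\ref{zero} with $g=e$ gives $T^{h(e)}\cdot Tf\neq 0$.
Hence $h(f)>h(e)$.

(c) Let $(e,f)\in\rho$. By Lemma~\ref{orth}(b) there is a non-zero
$y\in eSf$. By Lemma~\ref{orth}(a), $(e,f)$ is the one and only pair
$(g,g')\in\M\times\M$ with $gyg'\neq 0$. Thus
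$y\in\Mon(\rho)\subset\Mon(\sigma)$, which forces $(e,f)\in\sigma$.
\end{proof}

We can now prove the classification, with no assumption on the radical.

\begin{theorem}[{\cite[Theorem~5.8]{GM1}}]\label{main}
Let $S$ be a finite semigroup with zero. Suppose that a non-empty set $\M$
of minimal idempotents of $S/R(S)$ satisfies {\rm (I)--(III)} in $S/R(S)$,
and let $\M_1,\dots,\M_k$ be its classes under $\mathcal{D}$. Then
$\rho\mapsto\pi^{-1}(\Mon(\rho))$ is a bijection from the collections of
linear orders on $\M_1,\dots,\M_k$ onto the maximal nilpotent subsemigroups
of $S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{radical} we may assume $R(S)=0$. By
Proposition~\ref{steps}(a) and (c), the semigroups $\Mon(\rho)$,
$\rho\in\Lin$, are nilpotent, and distinct orders give incomparable
semigroups. Let $T$ be any nilpotent subsemigroup, and take $h$ from
Proposition~\ref{steps}(b). List every $\M_i$ so that $h$ does not decrease,
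breaking ties arbitrarily. This defines $\rho\in\Lin$. If $eTf\neq 0$, then
$e\D f$ by Lemma~\ref{orth}(b) and $h(e)<h(f)$, so $(e,f)\in\rho$. Hence
$T\subset\Mon(\rho)$, and $(*)$ applies.
\end{proof}

\begin{corollary}[{\cite[Corollaries~5.9 and 5.12]{GM1}}]
In the situation of Theorem~\ref{main}, there are $|\M_1|!\cdots|\M_k|!$
maximal nilpotent subsemigroups, and their intersection is $R(S)$.
\end{corollary}

\begin{proof}
The count is immediate. If $\rho,\sigma\in\Lin$ are opposite orders, then
$\Mon(\rho)\cap\Mon(\sigma)=0$ by (II).
\end{proof}

\section{Applications and extensions}\label{s6}

\subsection{Bounded nilpotency class}\label{s6.1}

Proposition~\ref{steps} also yields the refinement of Theorem~\ref{main}
given in \cite[Theorem~5.15]{GM1}. Let $S$ and $\M$ be as in
Section~\ref{s4}. Fix $m\geq 1$ and put $m_i=\min(m,|\M_i|)$. Split each
$\M_i$ into an ordered sequence of $m_i$ non-empty blocks, and let $e$
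precede $f$ when both lie in the same $\M_i$ and the block of $e$ comes
before that of $f$. Let $P_m$ be the set of admissible orders so obtained.

\begin{theorem}
The map $\rho\mapsto\Mon(\rho)$ is a bijection from $P_m$ onto the maximal
elements among the nilpotent subsemigroups of class at most $m$. Every
maximal nilpotent subsemigroup has class $n=\max_i|\M_i|$.
\end{theorem}

\begin{proof}
For $\rho\in P_m$ we have $\Mon(\rho)^m=0$ by Proposition~\ref{steps}(a).
If $T^m=0$, then the level sets of $h$ split $\M_i$ into at most $m_i$
ordered blocks. Subdividing them, we get $\rho\in P_m$ with
$T\subset\Mon(\rho)$. Now let $\rho\subset\sigma$ both belong to $P_m$.
An element of the $j$-th block of $\M_i$ for $\rho$ is the $j$-th term of a
$\rho$-chain with $m_i$ elements. This is also a $\sigma$-chain, so the
element lies in the $j$-th block for $\sigma$. Hence $\rho=\sigma$, and the
first claim follows from Proposition~\ref{steps}(c) and $(*)$.

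For $\rho\in\Lin=P_n$ we have $\Mon(\rho)^n=0$. If $\Mon(\rho)^m=0$, then, by
the above and Proposition~\ref{steps}(c), $\rho$ is contained in an order
from $P_m$. Since $\rho$ has a chain with $n$ elements, $m\geq n$.
\end{proof}

\subsection{Arbitrary finite semigroups with zero}\label{s6.2}

The same three steps work without the set $\M$. By Lemma~\ref{radical} we may
again assume $R(S)=0$. Then $J^2\neq 0$ for every $0$-minimal ideal $J$,
while $JJ'\subset J\cap J'=0$ for distinct $0$-minimal ideals $J,J'$. An
{\em annihilator} in $J$ is a right ideal of the form
\[
r_J(X)=\{y\in J:\ xy=0\text{ for all }x\in X\},\qquad X\subset S^1.
\]
A {\em flag} in $J$ is a maximal chain
$0=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_n=J$ of annihilators.
Let $\mathcal{F}$ be a collection of flags, one in each $0$-minimal ideal.
Denote by $N(\mathcal{F})$ the set of all $x\in S$ such that
$xA_t\subset A_{t-1}$ at every step of every flag in $\mathcal{F}$.

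For $0$-simple semigroups, the next theorem gives another form of the
description by ordered partitions in \cite{Gr}. We have not found the
general statement in the literature.

\begin{theorem}\label{flags}
If $R(S)=0$, then $\mathcal{F}\mapsto N(\mathcal{F})$ is a bijection from
the collections of flags onto the maximal nilpotent subsemigroups of $S$.
\end{theorem}

\begin{proof}
The set $N(\mathcal{F})$ is a subsemigroup, and some power of it lies in the
ideal $\{x: xJ=0\text{ for all $0$-minimal }J\}$. This ideal contains no
$0$-minimal ideal, so it is zero. Thus $N(\mathcal{F})$ is nilpotent.

Let $T^m=0$. In each $J$, left multiplication by $T$ sends every term of
\[
0=r_J(T^0)\subset r_J(T^1)\subset\dots\subset r_J(T^m)=J
\]
after the first into the preceding term. Refining these chains to flags,
we get $\mathcal{F}$ with $T\subset N(\mathcal{F})$.

Finally, let $\mathcal{F}$ and $\mathcal{G}$ have different flags in some
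$J$. By maximality, the union of these two flags is not a chain. So there are
terms $A$ of $\mathcal{F}$ and $B$ of $\mathcal{G}$ in $J$, and elements
$a\in A\setminus B$, $b\in B\setminus A$. As $A$ and $B$ are annihilators,
there are $u,v\in S^1$ with $uB=0$, $ua\neq 0$, $vA=0$ and $vb\neq 0$.
Since $(ua)(vb)=J^2\neq 0$, we have $uasvb\neq 0$ for some $s\in S^1$.
The element $x=asv$ annihilates $A$ and all other $0$-minimal ideals, and
$xJ\subset A$. Hence $x\in N(\mathcal{F})$. But $uxb\neq 0$ shows that
$xB\not\subset B$, so $x\notin N(\mathcal{G})$. Now apply $(*)$.
\end{proof}

\begin{remark}
This explains the role of (I)--(III). Suppose that they hold, and let $J$ be
a $0$-minimal ideal. By (II), $0\neq eJ\subset J\cap(e)$ for some $e\in\M$,
so $J=(e)$. Thus $J\mapsto J\cap\M$ matches the $0$-minimal ideals with the
classes $\M_i$. If $J\cap\M=\M_i$, then Lemma~\ref{zero} gives
$r_J(X)=r_J(E)$ for $E=\{g\in\M_i:Xg\neq 0\}$. For any $E\subset\M_i$,
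Lemma~\ref{orth}(a) gives $r_J(E)\cap\M_i=\M_i\setminus E$. So the
annihilators in $J$ form a Boolean lattice on $\M_i$, and its maximal chains
correspond to the linear orders on $\M_i$.
\end{remark}

\subsection{Square matrices}\label{s6.3}

In \cite[Section~6.11]{GM1} the semigroup of $n\times n$ matrices over a
finite field $\mathbb{F}$ is singled out as an exception to the method.
Theorem~\ref{flags} covers it. The radical is zero, and the only $0$-minimal
ideal $J$ consists of the matrices of rank at most one. The annihilator
$r_J(X)$ consists of those $y\in J$ whose image lies in the common kernel of
$X$. Hence the annihilators are ordered like the subspaces of
$\mathbb{F}^n$, and we recover the known correspondence between maximal
nilpotent subsemigroups and complete flags in $\mathbb{F}^n$, see
\cite[Section~3]{KM1}.

\end{document}
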